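# A strange formula in every degree: cocycle norms and primitive tensors of all simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Azcárraga, Macfarlane, Mountain and Pérez Bueno attached a symmetric invariant tensor $t^{(m)}$ to each primitive cocycle $\Omega^{(2m-1)}$ of a simple Lie algebra. They computed this tensor and its square for $su(n)$ with $m\le5$. We determine both, with exact normalisation, for every simple Lie algebra and every $m$. The main step is a uniform formula for the norm of every primitive cocycle, whose case $m=2$ is the Freudenthal–de Vries strange formula. The same method gives the exact constant in Kostant's Clifford algebra conjecture.

## 1. Introduction

### 1.1 Setting

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a complex simple Lie algebra of rank $l$. Let $G$ be its compact adjoint group, $W$ its Weyl group, $\Phi^+$ the positive roots, $\alpha_i$ the simple roots and $\rho$ the Weyl vector. Fix an invariant form $(\,,)$ that is positive on the real span of the roots, and use it to identify $\mathfrak g^*$ with $\mathfrak g$. Choose an orthonormal basis with $[X_a,X_b]=\mathrm i f_{abc}X_c$ and $f_{abc}$ real. Repeated tensor indices are summed, and $\langle\,,\rangle$ denotes full contraction of tensors.

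Throughout, $m\ge2$ and $k=m-1$. Let $I_m$ be the space of invariant polynomials of degree $m$, identified with symmetric tensors by $p(x)=p_{a_1\dots a_m}x_{a_1}\cdots x_{a_m}$. An invariant is *decomposable* if it is a sum of products of invariants of lower degree. For $p\in I_m$, the construction of [1] is

$$\Omega(p)_{i_1\dots i_{2k}b}=f^{a_1}{}_{[i_1i_2}\cdots f^{a_k}{}_{i_{2k-1}i_{2k}]}\,p_{a_1\dots a_kb},$$

$$(t_p)_{a_1\dots a_kb}=\Omega(p)_{i_1\dots i_{2k}b}\,f_{a_1i_1i_2}\cdots f_{a_ki_{2k-1}i_{2k}},\qquad K_p=\langle t_p,t_p\rangle .$$

Brackets denote antisymmetrisation with unit weight. By [1, §3], $\Omega(p)$ is totally antisymmetric and $t_p\in I_m$. The definitions give

$$\langle t_p,q\rangle=\langle\Omega(p),\Omega(q)\rangle\qquad(q\in I_m).\tag{1}$$

### 1.2 Previous results

* The paper [1] proves that the $t$-tensors are orthogonal to those of lower order. It computes $t^{(m)}$ and $K^{(m)}$ for $su(n)$ with $m\le5$, leaving a factor undetermined at $m=5$. It conjectures in §6.2 that the pattern found persists for all $su(n)$ and for the other classical families.
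* De Azcárraga and Macfarlane [2] fixed that factor and computed $\langle\Omega,\Omega\rangle$ for $su(n)$ in all orders. In [3] they note that $K^{(m)}$ had been treated only for $m\le5$, and that formulas for the other simple algebras were lacking. Computer calculations of orthogonal tensors of particular orders appear in [4].
* Capitaine and Casalis [5] introduced certain $U(n)$-invariant polynomials, which Lacroix and Zuber [6] expand in hook Schur functions. On $su(n)$ these are proportional to the $t^{(m)}$. Thus the type A case of (6) below is known up to a scalar.
* Kostant's Clifford algebra conjecture was proved by Joseph [9] and Alekseev–Moreau [10], after work of Bazlov [11] and Rohr [12]. It gives the direction of the Harish-Chandra projection of a primitive cocycle, but not its length.

### 1.3 New results

Put $p'=\frac1m\nabla p$, so that $(p'(x),y)=p(x,\dots,x,y)$. Let $F_m\subset\mathfrak h$ be the span of the vectors $q'(\rho)$, where $q$ runs over the invariants of degree less than $m$. Define

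$$\xi_p=\text{the component of }p'(\rho)\text{ orthogonal to }F_m,\qquad c_m=\frac{4^k\,(2k+1)!}{(k!)^4}.$$

The vector $\xi_p$ is computed inside $\mathfrak h$. It is also the projection of $p'(\rho)$ to an eigenspace of an explicit $l\times l$ matrix (see §8).

**Theorem A.** For every simple $\mathfrak g$ and all $p,q\in I_m$,

$$\langle\Omega(p),\Omega(q)\rangle=c_m\,(\xi_p,\xi_q).$$

For $p=q=(x,x)$ this is the strange formula $f_{abc}f_{abc}=24(\rho,\rho)$.

Next put

$$\pi(x)=\prod_{\alpha\in\Phi^+}(\alpha,x),\qquad T=m+|\Phi^+|,\qquad \zeta=\xi_p-\frac1T\Big(\sum_{\alpha\in\Phi^+}\frac{(\alpha,\xi_p)}{(\alpha,\rho)}\Big)\rho .$$

**Theorem B.** For every simple $\mathfrak g$ and $p\in I_m$, with normalised Haar measure,

$$t_p(x)=c_m\int_G(gx,\rho)^k\,(gx,\xi_p)\,dg.\tag{2}$$

For regular $x\in\mathfrak h$ this equals

$$t_p(x)=\frac{c_m\,k!}{(T-1)!\,\pi(x)}\sum_{w\in W}\det(w)\,(w\rho,x)^{T-1}(w\zeta,x).\tag{3}$$

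Its square is

$$K_p=\frac{c_m^2\,k!}{m\,(T-1)!\,\pi(\rho)}\sum_{w\in W}\det(w)\,(w\rho,\rho)^{T-2}\Big[(w\rho,\rho)(w\zeta,\zeta)+(T-1)(w\rho,\zeta)(w\zeta,\rho)\Big].\tag{4}$$

Let $V$ be the finite-dimensional irreducible module of highest weight $\lambda$. The Casimir operator $(t_p)_{a_1\dots a_m}X_{a_1}\cdots X_{a_m}$ acts on $V$ by the scalar

$$t_p(\lambda+\rho)-t_p(\rho)=\frac{c_m}{\dim V}\sum_\mu(\mu,\rho)^k(\mu,\xi_p),\tag{5}$$

where $\mu$ runs over the weights of $V$ with multiplicity.

Index formulas of the shape of the left side of (5) go back to Dynkin [18]. What is new in (5) is the explicit evaluation.

For the classical algebras the Weyl sums can be carried out. Use the standard coordinates $x_i$ on $\mathfrak h$ and the form $(x,x)=\sum x_i^2$, and set:

| $\mathfrak g$ | $\nu$ | $\varepsilon$ | $\delta$ |
|---|---|---|---|
| $\mathfrak{sl}_n$ | $n$ | 1 | 0 |
| $\mathfrak{so}_N$ | $N-1$ | 2 | 0 |
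| $\mathfrak{sp}_N$, $N=2l$ | $N+1$ | 2 | 1 |

Define

$$R=\prod_{j=-k}^k(\nu+j),\qquad A_a=\prod_{j=a+1}^k(\nu-j)\prod_{j=m-a}^k(\nu+j)\quad(0\le a\le k).$$

Write $s_\lambda$ for the Schur polynomials.

**Theorem C.** Let $m=\varepsilon d$ and $p=\sum_ix_i^m$. In every rank,

$$t_p(x)=\frac{4^k\,k!}{(2k)!}\sum_{r=0}^{d-1}(-1)^rA_{\varepsilon r+\delta}\;s_{(d-r,1^r)}(x_1^\varepsilon,x_2^\varepsilon,\dots),\tag{6}$$

$$\langle\Omega(p),\Omega(p)\rangle=\frac{4^k}{\varepsilon\,(2k)!}\,R,\qquad K_p=\frac{16^k\,k!}{m\,((2k)!)^2}\,R\sum_{r=0}^{d-1}A_{\varepsilon r+\delta}.\tag{7}$$

If $m>\nu$, every term of (6) vanishes. For the Pfaffian $\mathrm{Pf}=x_1\cdots x_l$ of $\mathfrak{so}_{2l}$,

$$\langle\Omega(\mathrm{Pf}),\Omega(\mathrm{Pf})\rangle=\frac{4^{l-1}(2l-1)!}{(l!)^2},\qquad t_{\mathrm{Pf}}=\frac{8^{l-1}}{l}\,\mathrm{Pf}.\tag{8}$$

This proves the conjecture of [1, §6.2] in explicit form for all four classical series.

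Finally, let $\mathrm{Cl}(\mathfrak g)$ be the Clifford algebra, with generators $\gamma_a$ corresponding to $X_a$ and relations $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$. Let $\mathrm{hc}:\mathrm{Cl}(\mathfrak g)\to\mathrm{Cl}(\mathfrak h)$ be the projection along $\mathfrak n^-\mathrm{Cl}(\mathfrak g)+\mathrm{Cl}(\mathfrak g)\mathfrak n^+$. Put

$$\widehat\Omega(p)=\Omega(p)_{i_1\dots i_{2k+1}}\gamma_{i_1}\cdots\gamma_{i_{2k+1}}.$$

**Theorem D.** For every simple $\mathfrak g$ and $p\in I_m$,

$$\mathrm{hc}\,\widehat\Omega(p)=(2\mathrm i)^k\,\frac{(2k+1)!}{(k!)^2}\;\xi_p .$$

The theorem of Joseph and Alekseev–Moreau says that the left side lies in $F_{m+1}\cap F_m^\perp$. Theorem D determines it exactly, and its proof does not use their theorem.

All four theorems rest on Proposition 3, an exact factorisation of Gram determinants in the enveloping algebra along the line $\mathbb C\rho$.

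## 2. Results used

Let $p_1,\dots,p_l$ be real homogeneous generators of the invariants, of degrees $k_i+1$ with $k_1\le\dots\le k_l$. Put

$$j(r)=\#\{i:k_i<r\}.$$

Since $\rho$ is regular, the vectors $p_i'(\rho)$ are linearly independent. Those with $i\le j(k)$ form a basis of $F_m$. If $q$ is decomposable, then $\xi_q=0$ by the Leibniz rule.

Let $U$ be the enveloping algebra. For $\mu\in\mathfrak h$, let $L(\mu)$ be the simple module of highest weight $\mu-\rho$, and let $\chi_\mu$ be its central character. Recall that $\chi_{w\mu}=\chi_\mu$ for $w\in W$.

We use the following published results.

**(F1)** (Kostant [8].) The number of positive roots of height $r$ is $l-j(r)$. The same holds for coroots, because the dual root system has the same exponents.

**(F2)** (Sommers [13].) Every antichain in the poset of positive roots of an irreducible root system is $W$-conjugate to a set of simple roots.

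Grade $\mathrm{Cl}(\mathfrak g)$ as a vector space by identifying it with $\bigwedge\mathfrak g$ through antisymmetrisation. Let $\iota_x$ be contraction with $x$. Let $\gamma:U\to\mathrm{Cl}(\mathfrak g)$ be the algebra homomorphism with $\gamma(X_a)=-\frac{\mathrm i}4f_{abc}\gamma_b\gamma_c$. Let $P$ be the space of primitive invariants. It contains every $\widehat\Omega(p)$ and has the basis $\widehat\Omega(p_i)$, of degrees $2k_i+1$ [7, Theorem 66].

**(F3)** (Kostant [7, Theorems B, D, E and F]; these statements are also recalled in [10, §§3–5].)

* (a) For central $z\in U$, we have $\gamma(z)=\chi_{2\rho}(z)$.
* (b) For every equivariant linear map $u:\mathfrak g\to U$, there is $\omega\in P$ such that $\gamma(u(x))=\iota_x\omega$ for all $x$.
* (c) Homogeneous elements of $P$ of different degrees anticommute.

**(F4)** (Harish-Chandra [15].) For regular $x,y\in\mathfrak h$,

$$J(x,y):=\int_Ge^{(gx,y)}dg=\frac{\pi(\rho)}{\pi(x)\pi(y)}\sum_{w\in W}\det(w)\,e^{(wy,x)}.$$

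**(F5)** ([16, Kap. 5]; used only for Theorem D.) If $(\mu,\alpha^\vee)>0$ for all $\alpha\in\Phi^+$, then $\operatorname{Ann}L(\mu)$ is the unique maximal ideal of $U$ containing $\ker\chi_\mu$.

## 3. A factorisation in the enveloping algebra

Let $\mathcal M=\operatorname{Hom}_{\mathfrak g}(\mathfrak g,U)$, with $\mathfrak g$ acting on $U$ by commutators. For $u,\tilde u\in\mathcal M$, the element $u(X_b)\tilde u(X_b)$ is central. For $s\in\mathbb C$ we can therefore define a bilinear form

$$B_s(u,\tilde u)=\chi_{s\rho}\big(u(X_b)\tilde u(X_b)\big).$$

Since $-\rho\in W\rho$, we have $B_{-s}=B_s$.

Let $v$ be a highest weight vector of $L(\mu)$. Define a linear map $\eta_\mu:\mathcal M\to\mathfrak h$ by

$$u(y)v=(\eta_\mu(u),y)\,v\qquad(y\in\mathfrak h).$$

**Lemma 1.**

1. $\eta_\mu(u)=0$ if and only if $u(\mathfrak g)$ annihilates $L(\mu)$.
2. If $(\mu,\alpha_i^\vee)=1$, then the image of $\eta_\mu$ is orthogonal to $\alpha_i$.

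*Proof.* (1) Suppose $\eta_\mu(u)=0$. The space $u(\mathfrak g)v$ is finite-dimensional and stable under $\mathfrak h\oplus\mathfrak n^+$. If it were nonzero, it would contain a nonzero weight vector killed by $\mathfrak n^+$. By simplicity, that vector would be a multiple of $v$. But the part of $u(\mathfrak g)v$ of weight $\mu-\rho$ is $u(\mathfrak h)v=0$. Hence $u(\mathfrak g)v=0$.

By equivariance, the vectors killed by $u(\mathfrak g)$ form a submodule. It contains $v$, so it is $L(\mu)$. The converse is clear.

(2) Let $e_i,f_i$ be the Chevalley generators. The hypothesis gives $f_iv=0$, so $\mu-\rho-\alpha_i$ is not a weight of $L(\mu)$. Hence $u(f_i)v=0$, and $u(\alpha_i^\vee)v=[e_i,u(f_i)]v=0$. ∎

**Lemma 2.** For every integer $r\ge1$, the forms $B_{\pm1/r}$ and the map $\eta_{\rho/r}$ have rank at most $j(r)$.

*Proof.* Put $\mu=\rho/r$. The coroots $\alpha^\vee$ with $(\mu,\alpha^\vee)=1$ are those of height $r$. They form an antichain in the dual root system, and by (F1) there are $l-j(r)$ of them. By (F2), some $w\in W$ maps all of them to simple coroots.

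Thus $(w\mu,\alpha_i^\vee)=1$ for $l-j(r)$ values of $i$. By Lemma 1(2), $\eta_{w\mu}$ has rank at most $j(r)$.

If $u\in\ker\eta_{w\mu}$, then $u(\mathfrak g)$ annihilates $L(w\mu)$ by Lemma 1(1). This module has central character $\chi_\mu$, so $B_{1/r}(u,\cdot)=0$. This proves the bound for $B_{\pm1/r}$.

By (F5), $\operatorname{Ann}L(w\mu)\subset\operatorname{Ann}L(\mu)$. Hence $\ker\eta_{w\mu}\subset\ker\eta_\mu$, which proves the bound for $\eta_\mu$. ∎

For $p\in I_m$, define $u_p\in\mathcal M$ by

$$u_p(X_b)=p_{a_1\dots a_kb}X_{a_1}\cdots X_{a_k},$$

and write $u_i=u_{p_i}$. Fix $p,q\in I_m$ and put $j=j(k)$. Consider the matrix of $B_s$ with rows indexed by $u_1,\dots,u_j,u_p$ and columns by $u_1,\dots,u_j,u_q$. Let $D_{p,q}(s)$ be its determinant, and let $D(s)$ be its upper left $j\times j$ minor.

Let $g>0$ be the Gram determinant of $p_1'(\rho),\dots,p_j'(\rho)$. Empty determinants equal 1. Put

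$$\varphi_k(s)=\prod_{r=1}^k\Big(s^2-\frac1{r^2}\Big).$$

**Proposition 3.** For all $s\in\mathbb C$,

$$D(s)=g\prod_{i=1}^j\varphi_{k_i}(s),\qquad D_{p,q}(s)=D(s)\,\varphi_k(s)\,(\xi_p,\xi_q).$$

*Proof.* We first bound the degrees. Let $a,b$ be invariants of degrees $k'+1$ and $k''+1$. The central element $u_a(X_c)u_b(X_c)$ has filtration degree at most $k'+k''$, with symbol $x\mapsto(a'(x),b'(x))$. By the Harish-Chandra homomorphism, $B_s(u_a,u_b)$ is a polynomial in $s$ of degree at most $k'+k''$. Its coefficient in that degree is $(a'(\rho),b'(\rho))$.

It follows that $\deg D\le2\sum_{i\le j}k_i$, and the coefficient in that degree is $g$. Likewise $\deg D_{p,q}\le2k+2\sum_{i\le j}k_i$. The coefficient in that degree is a bordered Gram determinant of gradients, which equals $g\,(\xi_p,\xi_q)$.

We now count zeros. If a square polynomial matrix has corank $c$ at $s_0$, its determinant is divisible by $(s-s_0)^c$. Let $1\le r\le k$. By Lemma 2, $D$ vanishes at each of $s=\pm1/r$ to order at least

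$$j-j(r)=\#\{i\le j:k_i\ge r\}.$$

Similarly, $D_{p,q}$ vanishes there to order at least $j+1-j(r)$.

Hence $\prod_{i\le j}\varphi_{k_i}$ divides $D$, and $\varphi_k\prod_{i\le j}\varphi_{k_i}$ divides $D_{p,q}$. Both divisors are monic and attain the degree bounds above. The quotients are therefore the constants $g$ and $g\,(\xi_p,\xi_q)$. ∎

Counting zeros is the usual way to evaluate the determinants of Parthasarathy, Ranga Rao and Varadarajan [14], to which the full $l\times l$ determinant is closely related. The point here is that, on the line $\mathbb C\rho$, the count is sharp for every leading minor separately.

## 4. Proof of Theorem A

For linear maps $a,\tilde a:\mathfrak g\to\mathrm{Cl}(\mathfrak g)$, let $\beta(a,\tilde a)$ be the degree-zero part of $a(X_b)\tilde a(X_b)$. Maps with values in different degrees are $\beta$-orthogonal. By (F3a),

$$B_2(u,\tilde u)=\beta(\gamma u,\gamma\tilde u).$$

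The map $\gamma u_p$ has values in degrees at most $2k$. Its component of degree $2k$ is

$$\theta_p(X_b)=\Big(-\frac{\mathrm i}4\Big)^k\,\Omega(p)_{i_1\dots i_{2k}b}\,\gamma_{i_1}\cdots\gamma_{i_{2k}}.\tag{9}$$

Let $E$ be the space of maps $x\mapsto\iota_x\omega$ with $\omega\in P$ of degree at most $2k-1$. Then $\dim E\le j$. Since $P$ is graded, (F3b) shows that $E$ contains $\gamma u_p-\theta_p$ and also $\gamma u_1,\dots,\gamma u_j$.

These last $j$ maps are linearly independent, because $D(2)\ne0$ by Proposition 3. So they span $E$, and

$$\theta_p=\gamma\bar u_p\quad\text{for some }\bar u_p\in u_p+\operatorname{span}(u_1,\dots,u_j).\tag{10}$$

The same holds for $q$.

Replacing $u_p,u_q$ by $\bar u_p,\bar u_q$ does not change $D_{p,q}(2)$. It makes the matrix block diagonal, since $\theta_p$ and $\theta_q$ are orthogonal to $E$. Thus $D_{p,q}(2)=D(2)\,\beta(\theta_p,\theta_q)$. Proposition 3 now gives

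$$\beta(\theta_p,\theta_q)=\varphi_k(2)\,(\xi_p,\xi_q),\qquad \varphi_k(2)=\prod_{r=1}^k\frac{(2r-1)(2r+1)}{r^2}=\frac{(2k)!\,(2k+1)!}{4^k(k!)^4}.$$

On the other hand, a product of $2k$ distinct generators $\gamma_a$ has square $(-1)^k$. So (9) gives

$$\beta(\theta_p,\theta_q)=\frac{(2k)!}{16^k}\,\langle\Omega(p),\Omega(q)\rangle .$$

Comparing the two expressions proves Theorem A. ∎

## 5. Proof of Theorem B

By (1) and Theorem A,

$$\langle t_p,q\rangle=c_m\,(q'(\rho),\xi_p)=c_m\,q(\rho,\dots,\rho,\xi_p)\qquad(q\in I_m).\tag{11}$$

In particular, $t_p$ is orthogonal to all decomposable invariants.

The right side of (2) lies in $I_m$ and has the same pairings (11) with every $q\in I_m$. The pairing is nondegenerate on $I_m$, being positive definite on real invariants. This proves (2).

Let $J_m$ be the part of $J$ of degree $m$ in each variable. Then (2) says that $t_p(x)$ is $c_m\,k!$ times the derivative of $J_m(x,\cdot)$ at $\rho$ in the direction $\xi_p$. By (F4),

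$$J_m(x,y)=\frac{\pi(\rho)}{T!\,\pi(x)\pi(y)}\sum_w\det(w)\,(wy,x)^T.$$

For any homogeneous polynomial $H$ of degree $T$ on $\mathfrak h$, Euler's identity gives

$$\partial_{\xi_p}(H/\pi)(\rho)=\frac{(\partial_\zeta H)(\rho)}{\pi(\rho)}.\tag{12}$$

Applying (12) in the variable $y$ gives (3). By (11), $K_p=\frac{c_m}m(\partial_{\xi_p}t_p)(\rho)$. Applying (12) to (3) then gives (4).

For (5), put $q_V(x)=\operatorname{tr}_Vx^m$. Taking the trace of the Casimir operator shows that its eigenvalue is $\langle t_p,q_V\rangle/\dim V$. Since $q_V'(\rho)=\sum_\mu(\mu,\rho)^k\mu$, equation (11) identifies this with the right side of (5).

Weyl's character formula and (F4) give $J(\rho,x)\operatorname{tr}_Ve^x=\dim V\cdot J(\lambda+\rho,x)$. Hence, modulo decomposable invariants,

$$\frac{q_V}{\dim V}\equiv m!\,J_m(\lambda+\rho,\cdot)-m!\,J_m(\rho,\cdot).$$

Since $\langle q,(y,\cdot)^m\rangle=q(y)$, we also have the reproducing property

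$$\langle q,\;m!\,J_m(y,\cdot)\rangle=q(y)\qquad(q\in I_m).\tag{13}$$

Pairing the congruence with $t_p$ gives the left side of (5). ∎

## 6. Proof of Theorem C

### The cocycle norms

Let $\Gamma$ be the grid of $\nu$ points $-\frac{\nu-1}2,-\frac{\nu-3}2,\dots,\frac{\nu-1}2$. In type A, the coordinates $\rho_i$ are the points of $\Gamma$. In types B, C and D, the nonzero numbers $\pm\rho_i$ are the nonzero points of $\Gamma$.

The vector $p'(\rho)$ is $(\rho_i^k)_i$, projected to trace zero in type A. In type D we also have $\mathrm{Pf}'(\rho)=\frac{(l-1)!}{l}(0,\dots,0,1)$. This vector is orthogonal to the gradients of all the power sums, because $\rho_l=0$.

The power sums, together with $\mathrm{Pf}$ in type D, generate the invariants. Odd and even polynomials are orthogonal on $\Gamma$. Therefore $\varepsilon\,(\xi_p,\xi_p)$ is the squared distance in $\ell^2(\Gamma)$ from $z^k$ to the polynomials of degree less than $k$.

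For $k<\nu$, this is the squared norm of the monic discrete Chebyshev polynomial [17, §2.8]:

$$\varepsilon\,(\xi_p,\xi_p)=\frac{(k!)^4}{(2k)!\,(2k+1)!}\,R.$$

For $k\ge\nu$ both sides are zero. Theorem A now gives the first formula in (7). Since $\xi_{\mathrm{Pf}}=\mathrm{Pf}'(\rho)$, it also gives the first formula in (8).

### The tensors

The alternating sum in (F4) is

* $\det(e^{x_iy_j})$ in type A,
* $\det(2\sinh x_iy_j)$ in types B and C,
* $\frac12\det(2\cosh x_iy_j)+\frac12\det(2\sinh x_iy_j)$ in type D.

Put $b_i=\nu-1-\delta-\varepsilon(i-1)$, with one index $i$ for each coordinate. These are nonnegative integers. Expanding by the Cauchy–Binet formula and using $J(0,0)=1$, we get

$$J(x,y)=\sum_\lambda\frac{s_\lambda(x^\varepsilon)\,s_\lambda(y^\varepsilon)}{H_\lambda},\qquad H_\lambda=\prod_i\frac{(b_i+\varepsilon\lambda_i)!}{b_i!}.\tag{14}$$

The sum is over partitions with at most as many rows as there are coordinates. In type D one must add the contribution of the second determinant. It is $\mathrm{Pf}(x)\mathrm{Pf}(y)/(2l-1)!!$ plus terms that are decomposable in $y$.

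Let $|\lambda|=d$. By the Murnaghan–Nakayama rule, modulo decomposable invariants,

$$s_\lambda(y^\varepsilon)\equiv\begin{cases}(-1)^r\,p(y)/d&\text{if }\lambda=(d-r,1^r),\\0&\text{if }\lambda\text{ is not a hook.}\end{cases}\tag{15}$$

For $\lambda=(d-r,1^r)$, the number $H_\lambda$ is the product of the $m$ consecutive integers starting at $\nu-\delta-\varepsilon r$. Hence $R/H_\lambda=A_{\varepsilon r+\delta}$.

Now apply (13) to $t_p$. By (11), the Pfaffian terms pair to zero with $t_p$. Also $\langle t_p,p\rangle=4^kR/(\varepsilon\,(2k)!)$ by (1). So

$$t_p(x)=\frac{m!}{d}\cdot\frac{4^kR}{\varepsilon\,(2k)!}\sum_r(-1)^r\frac{s_{(d-r,1^r)}(x^\varepsilon)}{H_{(d-r,1^r)}}.$$

This is (6), because a Schur polynomial with more rows than variables is zero. Pairing (6) with $t_p$ and using (15) gives the formula for $K_p$.

Suppose $m>\nu$. If the $r$-th Schur polynomial in (6) is nonzero, then $b_{r+1}\ge0$. Thus $\varepsilon r+\delta+1\le\nu\le k$, and $A_{\varepsilon r+\delta}$ contains the factor $\nu-\nu$. So every term of (6) vanishes.

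Finally, $t_{\mathrm{Pf}}$ is orthogonal to the power sums and to decomposable invariants. So (13) gives

$$t_{\mathrm{Pf}}=\frac{l!}{(2l-1)!!}\,\langle\Omega(\mathrm{Pf}),\Omega(\mathrm{Pf})\rangle\,\mathrm{Pf}=\frac{8^{l-1}}l\,\mathrm{Pf}.\qquad∎$$

### The scalars $K^{(m)}(n)$ of $su(n)$

In type A the sum in (7) telescopes. With $(a)_k$ the rising factorial, we have $A_r=R/(n-r)_m$ and $k/(a)_m=1/(a)_k-1/(a+1)_k$. Hence, as polynomials in $n$,

$$\sum_{r=0}^kA_r=\frac nk\Big[\prod_{j=1}^k(n+j)-\prod_{j=1}^k(n-j)\Big].$$

The Gell-Mann normalisation of [2] uses the form $2\operatorname{tr}(xy)$ and the invariant $d^{(m)}$, which equals $2^k\operatorname{tr}x^m$ modulo decomposables. It differs from that of [1] by factors depending only on $m$. Doubling the form multiplies $t_p$ by $2^{-k}$ and the pairing on $I_m$ by $2^{-m}$. In this normalisation, therefore, $t^{(m)}$ is exactly (6), and

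$$K^{(m)}(n)=\frac{2^{3k-1}(k-1)!}{m\,((2k)!)^2}\;n^2\prod_{j=1}^k(n^2-j^2)\;\Big[\prod_{j=1}^k(n+j)-\prod_{j=1}^k(n-j)\Big].$$

For $m=2,\dots,6$, the coefficient of $d^{(m)}$ in $t^{(m)}$ is

$$n,\qquad\frac{n^2}3,\qquad\frac{n(n^2+1)}{15},\qquad\frac{n^2(n^2+5)}{105},\qquad\frac{n(n^4+15n^2+8)}{945}.$$

The first four values agree with those in [2], which were obtained by direct tensor calculation.

## 7. Proof of Theorem D

Put $\psi_k(s)=\prod_{r=1}^k(s-1/r)$ and $j=j(k)$. The vector $\eta_{s\rho}(u_p)$ is polynomial in $s$ of degree at most $k$, with coefficient $p'(\rho)$ in degree $k$.

Consider the matrix with columns $\eta_{s\rho}(u_1),\dots,\eta_{s\rho}(u_j),\eta_{s\rho}(u_p)$. By Lemma 2, its minors of size $j+1$ vanish at $s=1/r$ to order at least $j+1-j(r)$, for $1\le r\le k$. These orders add up to the degree bound $k+\sum_{i\le j}k_i$. As in Proposition 3, we conclude that

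$$\eta_{s\rho}(u_1)\wedge\dots\wedge\eta_{s\rho}(u_j)\wedge\eta_{s\rho}(u_p)=\psi_k(s)\prod_{i\le j}\psi_{k_i}(s)\cdot p_1'(\rho)\wedge\dots\wedge p_j'(\rho)\wedge p'(\rho).$$

The same argument gives this identity with $\eta_{s\rho}(u_p)$, $\psi_k$ and $p'(\rho)$ omitted.

Set $s=2$. The two identities show that $\eta_{2\rho}(u_1),\dots,\eta_{2\rho}(u_j)$ span $F_m$ and that, with $\bar u_p$ as in (10),

$$\eta_{2\rho}(\bar u_p)\in\psi_k(2)\,\xi_p+F_m,\qquad\psi_k(2)=\frac{(2k)!}{2^k(k!)^2}.\tag{16}$$

We use two elementary properties of $\mathrm{hc}$ ([11, Lemma 2.4] and [10, §§4–5]). It is a homomorphism of superalgebras on $\mathfrak h$-invariant elements. For $\mathfrak h$-invariant $a\in U$, the element $\mathrm{hc}(\gamma(a))$ is the scalar by which $a$ acts on the highest weight vector of $L(2\rho)$.

By (9), $\iota_y\widehat\Omega(p)=(2k+1)(4\mathrm i)^k\theta_p(y)$. Since $\iota_y$ is half the supercommutator with $y$, we obtain for $y\in\mathfrak h$

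$$\iota_y\,\mathrm{hc}\,\widehat\Omega(p)=(2k+1)(4\mathrm i)^k\,(\eta_{2\rho}(\bar u_p),y).$$

An odd element of $\mathrm{Cl}(\mathfrak h)$ whose contractions are all scalars lies in $\mathfrak h$. So (16) gives

$$\mathrm{hc}\,\widehat\Omega(p)=(2\mathrm i)^k\frac{(2k+1)!}{(k!)^2}\,\xi_p+z\qquad\text{with }z\in F_m.$$

By induction on $m$, the vectors $\mathrm{hc}\,\widehat\Omega(p_i)$ with $i\le j$ span $F_m$. By (F3c) they anticommute with $\mathrm{hc}\,\widehat\Omega(p)$, which is therefore orthogonal to $F_m$. Since $\xi_p\perp F_m$ and the form is nondegenerate on $F_m$, we get $z=0$. ∎

## 8. Computing $\xi_p$, and an example in $E_8$

Write $2\rho=\sum_i\kappa_i\alpha_i$, and define a symmetric operator on $\mathfrak h$ by

$$My=\sum_i\kappa_i\,(\alpha_i^\vee,y)\,\alpha_i .$$

This is $\operatorname{ad}f\operatorname{ad}e$ for the principal triple $(e,2\rho,f)$ of the Langlands dual algebra. Rohr [12] proved that $F_{m+1}$ is the kernel of $(\operatorname{ad}e)^m$ on $\mathfrak h$. Hence $\xi_p$ is the orthogonal projection of $p'(\rho)$ to the eigenspace of $M$ with eigenvalue $m(m-1)$.

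For the exceptional algebras, Theorem A thus needs only $l\times l$ linear algebra. Formula (4) remains a sum over $W$, which we have not reduced further in general. In the following case the sum can be avoided.

Take $E_8$ with $(\alpha,\alpha)=2$, so that $(\rho,\rho)=620$. Let $p(x)=\sum_{\alpha\in\Phi^+}(\alpha,x)^8$. Here $F_8=\mathbb C\rho$. In the basis of simple roots, with Bourbaki's numbering, the eigenspace of $M$ for the eigenvalue 56 is spanned by

$$y=(-598,-510,-832,-810,-110,618,1140,1102),\qquad(y,y)=2615160.$$

Write $p'(\rho)=\sum_{\alpha}\operatorname{ht}(\alpha)^7\alpha=a\rho+by$. Pair this with $\rho$ and with the fundamental weight $\varpi_8$, and evaluate the height sums by (F1) for $E_8$ and $E_7$. This gives

$$620\,a=2178964852800,\qquad 29\,a+1102\,b=102919058160 .$$

So $\xi_p=907200\,y$. By Theorem A, the 15-cocycle has

$$\langle\Omega(p),\Omega(p)\rangle=2^{24}\cdot3^7\cdot5^4\cdot11\cdot13\cdot19\cdot31\cdot37 .$$

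The radial part of the Laplacian of $\mathfrak g$ is $\Delta_{\mathfrak h}+2\sum_{\alpha\in\Phi^+}(\alpha,x)^{-1}\partial_\alpha$. Evaluating it at a root shows that it sends $p$ to $30048\,(x,x)^3$. It sends $(x,x)^4$ to $2032\,(x,x)^3$. Since $t_p$ is traceless, it is a multiple of $127\,p-1878\,(x,x)^4$.

To find the multiple, use Weyl's denominator formula

$$J(\rho,x)=\prod_{\alpha\in\Phi^+}\frac{\sinh((\alpha,x)/2)}{(\alpha,x)/2}.$$

It gives $8!\,J_8(\rho,\cdot)\equiv-p/240$ modulo decomposables. By (13), $t_p(\rho)=-\langle\Omega(p),\Omega(p)\rangle/240$. Hence

$$t_p=\frac{2^{14}\cdot165}{7}\Big(127\,p-1878\,(x,x)^4\Big),\qquad K_p=\frac{2^{14}\cdot165\cdot127}{7}\,\langle\Omega(p),\Omega(p)\rangle .$$
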